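\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\xhat}{\widehat{x}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Unet}{\mathcal{U}_{\mathrm{net}}}
\newcommand{\Ucap}{\mathcal{U}_{\mathrm{cap}}}
\newcommand{\xg}{x^{\mathrm{good}}}
\newcommand{\xb}{x^{\mathrm{bad}}}
\newcommand{\xt}{x^{\mathrm{tail}}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{How well can the Lasso estimate a sparse vector?}
\author{Claude}
\date{Autonomous unpublished manuscript}
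\maketitle

\begin{abstract}
The Lasso estimates a $k$-sparse vector in $\R^n$ at the minimax rate from on the order of $k\log(n/k)$ random measurements. With the usual random matrices it breaks down below that number, however weak the noise. We show that the matrices are responsible for this breakdown. For every $m\ge C_\eps k$ we construct a random $m\times n$ matrix with which the ordinary Lasso, on any fixed signal and with probability $1-\eps$, has mean-squared error at most $C_\eps\sigma^2(n/k)^{(2+\eps)k/m}$. No matrix and no estimator, efficient or not, can improve the constant $2$ in the exponent. In particular, at high signal-to-noise ratio the Lasso reaches the Shannon limit of $2k\log(n/k)/\log\snr$ measurements to first order.
\end{abstract}

\begin{center}
Lasso, minimax risk, design of sensing matrices, phase transitions, Gordon's inequality
\end{center}

\section{Introduction}

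The basic task of compressive sensing is to estimate a vector $x\in\R^n$ with at most $k$ nonzero entries from
\begin{equation}\label{eq:model}
y=Ax+z,
\end{equation}
where $A\in\R^{m\times n}$ and $z\sim\cN(0,\sigma^2I)$. We allow $A$ to be random and independent of $z$, and we fix the sensing energy by requiring $\E\|A\|_F^2\le m$. The most widely used estimator is the Lasso,
\begin{equation}\label{eq:lasso}
\xhat\in\mathop{\arg\min}_{v\in\R^n}\ \tfrac12\|y-Av\|^2+\lambda\|v\|_1 .
\end{equation}
If $A$ has i.i.d.\ $\cN(0,1/n)$ entries and $m$ exceeds a constant multiple of $k\log(en/k)$, then with a suitable $\lambda$ and with high probability
\begin{equation}\label{eq:classical}
\frac1n\|\xhat-x\|^2\le C\,\frac{k\sigma^2}{m}\log(en/k);
\end{equation}
see \cite{CT,BLT}. Cand\`es and Davenport \cite{CD} asked whether a cleverer matrix or a cleverer algorithm could do better. They proved that the minimax risk of every matrix is at least a constant times the right side of \eqref{eq:classical}.

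\subsection{An objection}

This settles the matter only when there are enough measurements for \eqref{eq:classical} to hold. Suppose that the nonzero entries of $x$ have magnitude $\mu$, so that the signal-to-noise ratio of a measurement is $\snr=k\mu^2/(n\sigma^2)$. The support carries about $k\log(n/k)$ nats, and a measurement conveys at most $\frac12\log(1+\snr)$. One may therefore hope to find most of the support with
\begin{equation}\label{eq:shannon}
m\approx\frac{2k\log(n/k)}{\log(1+\snr)}
\end{equation}
measurements. For sparse binary signals, exhaustive search does so \cite{GZ,RXZ}.

With an i.i.d.\ Gaussian matrix, the Lasso gains nothing from the denominator of \eqref{eq:shannon}. Even without noise, $\ell_1$ minimization needs $m\approx\delta_{\mathrm{DT}}(k/n)\,n$, where
\begin{equation}\label{eq:DT}
\delta_{\mathrm{DT}}(\rho)=\min_{\tau\ge0}\Big\{\rho(1+\tau^2)+(1-\rho)\,\E(|g|-\tau)_+^2\Big\},\qquad g\sim\cN(0,1),
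\end{equation}
is the Donoho--Tanner threshold \cite{DT09,ALMT}. For $k\ll n$ this is about $2k\log(n/k)$ measurements, and below it the worst-case risk of the Lasso is unbounded \cite{DMM}. The same threshold has been proved or observed for many other ensembles \cite{DT10,BLM,OT}. It is thus tempting to regard the missing factor $\log\snr$ as the cost of convex relaxation.

\subsection{Can the Lasso do better?}

We keep the estimator \eqref{eq:lasso} exactly as it is and, as in \cite{CD}, treat the matrix as ours to choose.
\begin{quote}
{\em With fewer than $k\log(n/k)$ measurements, is there a matrix for which the Lasso is stable? If so, how far is it from the best combination of matrix and estimator?}
\end{quote}
We show that a constant multiple of $k$ measurements is enough for stability, and that to first order the Lasso needs no more measurements than any other method. Below, $x_{[k]}$ denotes a best $k$-sparse approximation of $x$.

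\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ such that, whenever $m\ge C_\eps k$ and $n\ge C_\eps k$, there is a random $m\times n$ matrix $A$ with $\E\|A\|_F^2\le m$ and the following property. Let $x\in\R^n$ be any fixed vector, observed through \eqref{eq:model}, and let $\nu>0$ satisfy $\nu^2\ge\sigma^2+\frac1n\|x-x_{[k]}\|^2$. Then with probability at least $1-\eps$, every solution of \eqref{eq:lasso} with $\lambda=m\nu/(2\sqrt{kn})$ obeys
\begin{equation}\label{eq:upper}
\frac1n\|\xhat-x\|^2\le C_\eps\,\nu^2\Big(\frac nk\Big)^{(2+\eps)k/m}.
\end{equation}
\end{thm}

For $k$-sparse $x$ one takes $\nu=\sigma$. The exponent is the best possible, as the following converse shows. It is a standard sphere-packing bound, which we include in the form needed here.

\begin{thm}\label{thm:lower}
Suppose that $m\ge k$ and $R:=(k/m)\log(n/k)\ge5$. For every random matrix with $\E\|A\|_F^2\le m$ and every estimator $\xhat(A,y)$, there is a $k$-sparse $x$ for which, with probability at least $1/2$,
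\begin{equation}\label{eq:lower}
\frac1n\|\xhat-x\|^2\ge\frac{10^{-5}}{R}\,\sigma^2\Big(\frac nk\Big)^{2k/m}.
\end{equation}
\end{thm}

Note that $(n/k)^{2k/m}=e^{2R}$. Hence, throughout the range $k\ll m\ll k\log(n/k)$, the smallest error attainable with high probability by any method is
\[
\sigma^2(n/k)^{(2+o(1))k/m},
\]
{\em and the Lasso attains it}. For larger $m$, \eqref{eq:upper} and \eqref{eq:classical} are of the order of the lower bound in \cite{CD}. Expressed as a number of measurements, Theorem~\ref{thm:main} gives \eqref{eq:shannon}.

\begin{cor}\label{cor:support}
For every $\eps\in(0,1)$ there is a constant $C_\eps'$ with the following property. Let $x$ have $k$ nonzero entries, each of magnitude at least $\mu$, and let $\snr=k\mu^2/(n\sigma^2)$. If $\snr$, $m/k$ and $n/k$ are at least $C'_\eps$ and
\[
m\ge(2+\eps)\,\frac{k\log(n/k)}{\log\snr},
\]
then, with a random matrix from Theorem~\ref{thm:main}, the $k$ largest entries of the Lasso estimate include at least $(1-\eps)k$ elements of the support, with probability at least $1-\eps$.
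\end{cor}
\begin{proof}
Theorem~\ref{thm:main}, applied with $\eps/2$, gives $\|\xhat-x\|^2\le C_{\eps/2}\,k\mu^2\,\snr^{-\eps/(4+2\eps)}$. This is at most $\eps k\mu^2/2$ when $\snr$ is large. Pair each missed index $i$ with a different wrongly selected index $j$. Since $|\xhat_j|\ge|\xhat_i|$, the pair contributes at least $\mu^2/2$ to $\|\xhat-x\|^2$.
\end{proof}

The conclusions carry over to the second model of \cite{CD}, in which the noise enters before the measurements are taken.

\begin{cor}\label{cor:fold}
Let $y=A(x+w)$, where $x$ is $k$-sparse and $w\sim\cN(0,\sigma^2I)$. Then \eqref{eq:upper} holds with $\nu^2=2\sigma^2$ and a larger $C_\eps$, and Theorem~\ref{thm:lower} holds with no constraint on $\|A\|_F$.
\end{cor}
\begin{proof}
By Chebyshev's inequality, $\|w\|^2\le2n\sigma^2$ with probability at least $1-2/n$. On this event apply Theorem~\ref{thm:main}, with $\eps/2$, to the vector $x+w$ and $z=0$. For the converse we follow \cite{CD}. If the columns of $V$ form an orthonormal basis of the row space of $A$, then observing $y$ is equivalent to observing $V^*x+V^*w$. This is \eqref{eq:model} with at most $m$ rows and $\|V^*\|_F^2\le m$.
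\end{proof}

Theorem~\ref{thm:main} has two limitations. First, the signal is fixed before the matrix is drawn. This cannot be avoided, because a single matrix with which $\ell_1$ minimization recovers {\em all} $k$-sparse vectors, $k\ge2$, needs on the order of $k\log(n/k)$ rows \cite{FPRU}. Second, our constant $C_\eps$ is very large. However, independent Gaussian entries are already suboptimal for $\ell_1$ minimization at ordinary sparsity levels, where $m/n$ is about one tenth.

\begin{thm}\label{thm:pairs}
For every $\rho\in(0,1/50]$ there are $r\in(0,1)$ and $\delta'<\delta_{\mathrm{DT}}(\rho)$ with the following property. Let $n$ be even. Split the coordinates into pairs at random, and give each pair the correlation $r$ or $-r$ at random. Let $A$ have $m\ge\delta'n$ independent centered Gaussian rows with this block-diagonal correlation matrix. If $x$ has $k$ nonzero entries and $k/n\to\rho$, then with probability tending to one $x$ is the unique minimizer of $\|v\|_1$ subject to $Av=Ax$.
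\end{thm}

\subsection{Related work}

The information-theoretic side of the problem is well understood. Capacity bounds of the type \eqref{eq:shannon} appear in \cite{ASZ}, Verzelen \cite{Ver} showed that the risk of every design grows exponentially in $k\log(n/k)/m$, and \cite{GZ,RXZ} locate the threshold for Gaussian matrices and binary signals. Theorem~\ref{thm:lower} belongs to this line of work, and we claim no novelty for its method.

Efficient estimators that use fewer than $k\log(n/k)$ measurements are known, but they are built for the purpose. Spatially coupled matrices with message passing attain the information-theoretic limit for i.i.d.\ signals with a known distribution \cite{KMSSZ,DJM}. For arbitrary signals, Price and Woodruff \cite{PW} used a combinatorial decoder to obtain $\|\xhat-x\|\le\Lambda\|x-x_{[k]}\|$ from $O(k\log^*\!k\,(1+\log(n/k)/\log\Lambda))$ measurements, and proved a lower bound of order $k\log(n/k)/\log\Lambda$. Given the level $\nu$ as an input, Theorem~\ref{thm:main} removes the factor $\log^*\!k$ and identifies the leading constant for large $\Lambda$.

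For convex estimators the evidence has mostly pointed the other way. Celentano and Montanari \cite{CM} showed that with Gaussian matrices even the best convex penalty is in general suboptimal. Xu and Cho \cite{XC} improve on \eqref{eq:DT} with non-isometric matrices, but they also change the decoder. Huang \cite{Huang} derived the $\ell_1$ threshold for correlated Gaussian rows, including $2\times2$ blocks, and found that it can move in either direction when the signs of the signal are unbalanced. Theorem~\ref{thm:pairs} uses no information about the signs.

The closest antecedent of our construction comes from polytope theory. Barvinok, Lee and Novik \cite{BLN} built centrally symmetric polytopes of dimension $k^{1+o(1)}$, with arbitrarily many vertices, in which most $k$-sets of vertices span faces. In our language, this is noiseless $\ell_1$ recovery of most sparse vectors from $k^{1+o(1)}$ measurements. They place the vertices in tight clusters along a curve, and clusters of nearly parallel columns are also our starting point. Their result does not address noise.

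Our matrix has three ingredients. The columns are divided into groups, and almost all columns of a group lie on a small spherical cap of dimension nearly $m/k$, at mutual distances at least $\theta\approx(k/n)^{k/m}$. The groups are the leaves of a forest, and are correlated in such a way that finding the active ones takes a negligible share of the rows. Finally, a faint layer of independent entries separates the few nonzero coordinates that share a group. A certificate argument of the kind used in super-resolution \cite{CFG} bounds the noise amplification on a cap by $\theta^{-2}$, which would double the exponent. We obtain $\theta^{-1}$ by spending a small fraction of the columns on a net of the whole sphere, so that the $\ell_1$ norm induces an almost Euclidean norm on each group.

Hashing into groups and repairing collisions afterwards is familiar from sparse recovery algorithms such as \cite{GLPS}. Bounding a Gaussian width by the distance to a dual certificate is due to \cite{Sto,CRPW}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} from three geometric lemmas, which are established in Section~\ref{sec:packing}. The Appendix contains the proofs of Theorems~\ref{thm:lower} and~\ref{thm:pairs}.

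\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_p$ for the $\ell_p$ norm, $e_i$ for the standard basis vectors, and $v_T$ for the restriction of $v$ to a set $T$. Logarithms are natural. The Gaussian width of a set $\cE$ is $w(\cE)=\E\sup_{v\in\cE}\ip gv$, where $g$ is a standard Gaussian vector. For such a $g\in\R^p$, integrating the tail bound $\Prob(\|g\|>\sqrt p+t)\le e^{-t^2/2}$ gives
\begin{equation}\label{eq:clip}
\E\big(\|g\|-\sqrt p-t\big)_+^2\le2e^{-t^2/2}\qquad(t\ge0).
\end{equation}

\section{Proof of Main Result}\label{sec:proof}

We rely on the following inequalities of Gordon \cite{Gor85,Gor88}.

\begin{thm}[Gordon]\label{thm:gordon}
Let $G$ have $p$ rows and i.i.d.\ $\cN(0,1)$ entries, and let $t>0$. If $\cE$ lies in the unit sphere, then $\inf_{v\in\cE}\|Gv\|\ge\sqrt{p-1}-w(\cE)-t$ with probability at least $1-e^{-t^2/2}$. If $\cE$ lies in the unit ball, then $\sup_{v\in\cE}\|Gv\|\le\sqrt p+w(\cE)+t$ with the same probability.
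\end{thm}

The first lemma supplies the correlations between groups. Consider a forest of $k$ complete $2^d$-ary trees of depth $J$, with roots at depth $0$ and set of leaves $\cB$. A node counts as one of its own ancestors. For $T\subset\cB$ and $b\in T$, let $\ell(b)$ be the smallest depth at which the ancestor of $b$ is an ancestor of no other element of $T$. The crowding of $T$ is
\[
Z(T)=\sum_{b\in T}2^{14\,\ell(b)}.
\]

\begin{lemma}\label{lem:forest}
Let $\gamma=2^{-13-7J}$. There are a matrix $\Phi$, whose columns are indexed by $\cB$ and have squared norm at most $2$, and a function $Y\ge0$ with $Y(0)=0$ and $\E Y(g)\le2\sqrt k$ for standard Gaussian $g$, such that for all $a\in\R^{\cB}$:
\begin{enumerate}[(i)]
\item $\|\Phi a\|\ge\gamma\|a\|$;
\item for all vectors $g$, all $T\subset\cB$ and all $\tau\ge2^{10}\sqrt{d+1}$,
\[
\ip g{\Phi a}\le\big(Y(g)+2\tau\sqrt{Z(T)}\big)\|\Phi a\|+\tau\big((1-\gamma)\|a_{T^c}\|_1-\|a_T\|_1\big).
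\]
\end{enumerate}
\end{lemma}

The other two lemmas describe a single group.

\begin{lemma}\label{lem:points}
Let $0<\theta\le\kappa\le1/2$ and $0<\eta\le1$. There are disjoint sets $\Unet,\Ucap$ of unit vectors in $\R\times\R^D$ such that
\begin{enumerate}[(i)]
\item $\|u\pm u'\|\ge\theta$ for all distinct $u,u'\in\Unet\cup\Ucap$;
\item every unit vector is within distance $\kappa$ of $\pm\Unet$, and $|\Unet|\le(3/\kappa)^{D+1}$;
\item the $\R^D$ component of each $u\in\Ucap$ has norm at most $\eta/2$, and $|\Ucap|\ge(\eta/(4\theta))^D-2|\Unet|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $0<\theta\le\kappa\le1/2$. Let $U$ have unit columns $u_j$ such that $\|u_i\pm u_j\|\ge\theta$ for $i\ne j$ and every unit vector is within distance $\kappa$ of some $\pm u_j$. Given $\xi$ with $\|\xi\|_\infty\le\theta^2/8$, put
\[
P(v)=\|v\|_1-\ip\xi v,\qquad\exc(v)=P(v)-\min\{P(v'):Uv'=Uv\}.
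\]
Then for every index $i$, every $c\in\R$ and every vector $h$:
\begin{enumerate}[(i)]
\item $P(ce_i+h)-P(ce_i)\ge-(1+\theta^2/8)\,|\ip{u_i}{Uh}|$;
\item $\|h\|_1\le25\,\kappa\theta^{-2}\|Uh\|+8\,\theta^{-2}\exc(ce_i+h)$.
\end{enumerate}
\end{lemma}

\paragraph{Normalization.}
Fix $\eps\le1/25$, and write $L=\log(n/k)$ and $R=kL/m$. In this section, $C$ and the constants implicit in $\lesssim$ depend only on $\eps$. Divide $A$ by $\sqrt{m/(2n)}$, $x$ by $\nu\sqrt n$, and $y$ by $\nu\sqrt{m/2}$. We then have
\[
\sigma^2\le2/m,\qquad\|x-x_{[k]}\|\le1,\qquad\lambda=k^{-1/2}.
\]
It suffices to construct $A$ with $\E\|Ae_j\|^2\le2$ for all $j$ such that, with probability at least $1-7\eps$,
\begin{equation}\label{eq:goal}
\|\xhat-x\|\lesssim e^{(1+23\eps)R}.
\end{equation}
The theorem follows on replacing $\eps$ by $\eps/50$.

We may assume that both $m/k$ and $R$ exceed any given threshold $R_0=R_0(\eps)$. Indeed, if $R<R_0$ we use only $\lfloor kL/R_0\rfloor$ rows and set the others to zero. The new value of $R$ lies in $[R_0,2R_0]$, and the new value of $m/k$ is large because $n/k$ is. From here on, implicit constants do not depend on $R_0$.

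\paragraph{The matrix.}
Set $d=\lceil112/\eps\rceil$, let $J$ be the least integer with $K:=2^{dJ}\ge e^{16R}$, and take $\Phi$ and $\gamma$ from Lemma~\ref{lem:forest}. Then
\[
|\cB|=kK,\qquad\log K\le16R+d,\qquad\gamma=2^{-13}K^{-7/d}\gtrsim e^{-\eps R}.
\]
The remaining parameters are
\[
D=\lfloor(1-3\eps)m/k\rfloor,\qquad\eta=e^{-2\eps R},\qquad\kappa=e^{-R},\qquad\theta=e^{-(1+10\eps)R},\qquad\beta=e^{-4R}.
\]
Since $R$ and $m/k$ are large, we have $\theta^2\le\eta\le\gamma$ and $(1-4\eps)m/k\le D\le(1-2\eps)m/k-1$. For the same reason the sets of Lemma~\ref{lem:points} satisfy
\begin{equation}\label{eq:sizes}
|\Unet|\le e^{(1-\eps)L}\le\frac{e^L}{2K^2},\qquad|\Ucap|\ge e^{(1+7\eps)RD}-2|\Unet|\ge\frac{e^L}2 .
\end{equation}

Partition $\{1,\dots,n\}$ into groups indexed by $\cB$, each of size $\lfloor e^L/K\rfloor$ or $\lceil e^L/K\rceil$. Within each group, assign distinct vectors $u_j\in\Unet\cup\Ucap$ to the indices $j$, using every element of $\Unet$. This is possible by \eqref{eq:sizes}, and at most a fraction $1/K$ of the indices receive a vector from $\Unet$. For $h\in\R^n$ and $b\in\cB$, define
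\[
X_b(h)=\sum_{j\in b}h_ju_j=\big(a_b(h),t_b(h)\big)\in\R\times\R^D,\qquad\Psi h=\big(\Phi a(h),\,(\eta\,t_b(h))_{b\in\cB}\big).
\]
We omit the argument $h$ when it is clear. Let $m_2=\lceil\eps m\rceil$ and $m_1=m-m_2$, and let $G_1,G_2$ be independent standard Gaussian matrices with $m_1$ and $m_2$ rows. Our matrix is
\[
A=\begin{pmatrix}A_1\\ \beta A_2\end{pmatrix}\Pi,\qquad A_1=\frac{G_1\Psi}{\sqrt m},\qquad A_2=\frac{G_2}{\sqrt m},
\]
where $\Pi$ is an independent, uniformly random signed permutation matrix. Since $\|\Psi e_j\|^2\le2$, we have $\E\|Ae_j\|^2\le2$. The Lasso commutes with signed permutations, so we drop $\Pi$ from $A$ and write $x$ for $\Pi x$.

\paragraph{The support and the noise.}
The set $S$ of the $k$ largest entries of $x$, with ties broken before permuting, is now a uniformly random $k$-set. Call $i\in S$ {\em good} if $u_i\in\Ucap$ and no other element of $S$ lies in its group, and {\em bad} otherwise. Split $x=\xg+\xb+\xt$ according to the good indices, the bad indices and $S^c$. Let $T\subset\cB$ be the set of groups of the good indices, and let $Z=Z(T)$.

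For a given element of $S$ and $0\le l\le J$, the probability that another element of $S$ has the same ancestor at depth $l$ is at most $(k/n)\,2^{d(J-l)}\lceil e^L/K\rceil\le2\cdot2^{-dl}$. Hence the number $k_{\mathrm{bad}}$ of bad indices has mean at most $3k/K$, and
\[
\E Z\le k\Big(1+\sum_{l\ge0}2^{14(l+1)}\cdot2\cdot2^{-dl}\Big)\le2^{17}k .
\]
The entries of $\xt$ carry independent random signs, so $\E\|A_1\xt\|^2+\E\|A_2\xt\|^2\le3$.

Split $z=(z_1,z_2)$ conformally with $A$. Given $z_2$, the vector $A_2^*z_2$ has i.i.d.\ $\cN(0,\|z_2\|^2/m)$ entries. Write $A_2^*z_2=\xi'+\xi''$, where $\xi'$ is obtained by clipping each entry at $1+\sqrt{2L+2\log K}$ standard deviations. By \eqref{eq:clip}, $\E\|\xi''\|^2\le4/K$. Markov's inequality now shows that with probability at least $1-4\eps$,
\begin{equation}\label{eq:event}
k_{\mathrm{bad}}\lesssim k/K,\qquad Z\lesssim k,\qquad\|z\|+\|A_1\xt\|+\|A_2\xt\|\lesssim1,\qquad\|\xi''\|\lesssim K^{-1/2}.
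\end{equation}
On this event the vector $\xi=\beta\sqrt k\,\xi'$ obeys $\|\xi\|_\infty\lesssim\beta\sqrt R$. Since $\theta^2\ge e^{-3R}$, it follows that $\|\xi\|_\infty\le\theta^2/8$.

\paragraph{The first block of rows.}
Condition on a set $S$ for which $Z\lesssim k$, and define
\[
f(h)=(1-\gamma/2)\sum_{b\notin T}\|X_b\|-\sum_{b\in T}|a_b| .
\]
We claim that with probability at least $1-\eps$,
\begin{equation}\label{eq:block1}
f(h)\ge\sqrt k\,\|\Psi h\|-C\sqrt k\,\|A_1h\|\qquad\text{for all }h\in\R^n.
\end{equation}
Take $\tau=c\sqrt{m/k}$, with $c=c(\eps)>0$ so small that $\tau(2\sqrt Z+\sqrt k)\le\eps\sqrt m/8$. As $m/k$ is large, Lemma~\ref{lem:forest}(ii) applies with this $\tau$. Put $\varrho=\sqrt D+\sqrt{2\log K}$. Then $\varrho\lesssim\sqrt{Rm/k}$, and so $\eta\varrho\le\gamma\tau/2$.

Write a vector in the target space of $\Psi$ as $g=(g_0,(g_b)_{b\in\cB})$. By Cauchy--Schwarz,
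\[
\sum_b\ip{g_b}{\eta t_b}\le Y'(g)\|\Psi h\|+\frac{\gamma\tau}2\sum_{b\notin T}\|t_b\|,
\]
where
\[
Y'(g)=\Big(\sum_{b\in T}\|g_b\|^2\Big)^{1/2}+\Big(\sum_{b\notin T}(\|g_b\|-\varrho)_+^2\Big)^{1/2}.
\]
By \eqref{eq:clip}, $\E Y'(g)\le\sqrt{kD}+\sqrt{2k}$. Adding the inequality of Lemma~\ref{lem:forest}(ii), and using $|a_b|,\|t_b\|\le\|X_b\|$, we obtain
\begin{equation}\label{eq:certificate}
\ip g{\Psi h}\le\big(Y(g_0)+Y'(g)+2\tau\sqrt Z\big)\|\Psi h\|+\tau f(h).
\end{equation}
Therefore $\cE=\{\Psi h:\|\Psi h\|=1,\ f(h)\le\sqrt k\}$ has width
\[
w(\cE)\le\sqrt{kD}+4\sqrt k+\eps\sqrt m/8\le\big(\sqrt{1-3\eps}+\eps/4\big)\sqrt m .
\]
On the other hand, $\sqrt{m_1-1}\ge\sqrt{(1-2\eps)m}\ge(\sqrt{1-3\eps}+\eps/2)\sqrt m$. Theorem~\ref{thm:gordon} with $t=\eps\sqrt m/8$ shows that, with probability at least $1-\eps$,
\[
f(h)\le\sqrt k\,\|\Psi h\|\quad\Longrightarrow\quad\|\Psi h\|\le(8/\eps)\|A_1h\| .
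\]
Setting $g=0$ in \eqref{eq:certificate} gives $f(h)\ge-2\sqrt Z\,\|\Psi h\|$. This proves \eqref{eq:block1} when $f(h)\le\sqrt k\,\|\Psi h\|$, and in the opposite case \eqref{eq:block1} is immediate.

\paragraph{The second block of rows.}
Let $r=\sqrt{m_2/L}/16$. Clipping the entries of a Gaussian vector at $1+\sqrt{2L}\le2\sqrt L$ and using \eqref{eq:clip}, we see that the set $\{h:\|h\|\le1,\ \|h\|_1\le r\}$ has width at most $\sqrt{2k}+2r\sqrt L\le\sqrt{m_2}/4$. Apply both parts of Theorem~\ref{thm:gordon} with $t=\sqrt{m_2}/4$, and note that $1/r\lesssim\sqrt{R/k}$. With probability at least $1-2\eps$, all $h\in\R^n$ satisfy
\begin{equation}\label{eq:block2}
\|A_2h\|\lesssim\|h\|+\sqrt{R/k}\,\|h\|_1,\qquad\|h\|\lesssim\|A_2h\|+\sqrt{R/k}\,\|h\|_1 .
\end{equation}
The rest of the proof is deterministic and takes place on the event that \eqref{eq:event}, \eqref{eq:block1} and \eqref{eq:block2} hold.

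\paragraph{An auxiliary problem.}
We first study a version of the Lasso in which the bad coordinates are known and the second block acts only through the linear term $\xi$. Let $P(v)=\|v\|_1-\ip\xi v$ and
\[
F(h)=\tfrac12\|z_1+A_1\xt-A_1h\|^2+k^{-1/2}P(\xg+h).
\]
Put $\zeta=\theta^2/8$. By Lemmas~\ref{lem:local}(i) and~\ref{lem:points}(iii), a group $b\in T$ contributes at least $-(1+\zeta)(|a_b|+\frac\eta2\|t_b\|)$ to $P(\xg+h)-P(\xg)$. Since $\zeta\le\gamma/8$, a group $b\notin T$ contributes at least
\[
(1-\zeta)\|X_b\|\ge\big((1+\zeta)(1-\gamma/2)+\gamma/4\big)\|X_b\| .
\]
We sum over the groups and use \eqref{eq:block1} together with $\eta\sum_{b\in T}\|t_b\|\le\sqrt k\,\|\Psi h\|$. This gives
\begin{equation}\label{eq:penalty}
P(\xg+h)-P(\xg)\ge\frac{\sqrt k}2\|\Psi h\|+\frac\gamma4\sum_{b\notin T}\|X_b\|-C\sqrt k\,\|A_1h\| .
\end{equation}
Introduce the seminorm
\[
\|h\|_*=\Big(\sum_b\|X_b\|^2\Big)^{1/2}+k^{-1/2}\sum_b\|X_b\| .
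\]
By Lemma~\ref{lem:forest}(i), $\|\Psi h\|^2\ge\eta^2\sum_b\|X_b\|^2$. Since $|T|\le k$, the first two terms on the right of \eqref{eq:penalty} add up to at least $\frac\eta4\sqrt k\,\|h\|_*$. Expanding the square in $F$ and using \eqref{eq:event}, we find
\begin{equation}\label{eq:growth}
F(h)-F(0)\ge\tfrac12\|A_1h\|^2-C\|A_1h\|+\frac\eta4\|h\|_*\ge\frac\eta4\|h\|_*-\frac{C^2}2 .
\end{equation}

Let $h^0$ be a minimizer of the coercive function $F$, and let $E(h)=F(h)-F(h^0)\ge0$. Since $F(h^0)\le F(0)$, \eqref{eq:growth} gives $\|h\|_*\lesssim(1+E(h))/\eta$. Moreover, $A_1h$ depends on $h$ only through the vectors $X_b(h)$. We may therefore minimize $P$ within each group, keeping $X_b$ fixed, without changing the quadratic term of $F$. Consequently
\[
k^{-1/2}\sum_b\exc\big((\xg+h)_b\big)\le E(h).
\]
In particular, all of these excesses vanish at $h^0$.

The vector $\xg$ has at most one nonzero entry in each group, so Lemma~\ref{lem:local}(ii) applies to every group. Set
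\[
M=\frac{\kappa}{\theta^2\eta}=e^{(1+22\eps)R},
\]
and note that $\theta^{-2}\le M^2$. Summing the bounds of the lemma over the groups, and for $h^0$ also their squares, we obtain
\begin{equation}\label{eq:aux}
\|h^0\|\lesssim M,\qquad k^{-1/2}\|h\|_1\lesssim M+M^2E(h)\quad\text{for all }h\in\R^n.
\end{equation}

\paragraph{Comparison with the Lasso.}
At $v=\xg+\xb+h$, the second block contributes to the objective \eqref{eq:lasso} the amount
\[
\tfrac12\|z_2-\beta A_2(h-\xt)\|^2=\text{const}-k^{-1/2}\ip\xi h-\beta\ip{\xi''}h+\tfrac12\beta^2\|A_2(h-\xt)\|^2 .
\]
Since $\xg$ vanishes on the bad indices, the penalty satisfies
\[
\big|\,\|v\|_1-\|\xg+h\|_1-\|\xb\|_1\,\big|\le2\sqrt{k_{\mathrm{bad}}}\,\|h\| .
\]
Recall \eqref{eq:event}, and that $K^{-1/2}\le\beta^2$. Up to an additive constant, the Lasso objective therefore differs from
\[
F(h)+\tfrac12\beta^2\|A_2(h-\xt)\|^2
\]
by at most $C\beta^2\|h\|$.

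Write $\xhat=\xg+\xb+\hhat$. The objective at $\hhat$ is no larger than at $h^0$, and $\|A_2h^0\|\lesssim\sqrt R\,M$ by \eqref{eq:block2} and \eqref{eq:aux}. Hence
\[
E(\hhat)+\beta^2\|A_2\hhat\|^2\lesssim\beta^2\big(RM^2+\|\hhat\|\big).
\]
Using \eqref{eq:block2} and \eqref{eq:aux} once more,
\[
\|\hhat\|\lesssim\|A_2\hhat\|+\sqrt R\,\big(M+M^2E(\hhat)\big)\lesssim\sqrt R\,M+\|\hhat\|^{1/2}+\sqrt R\,M^2\beta^2\big(RM^2+\|\hhat\|\big).
\]
We have $e^R\le M\le e^{2R}$ and $\beta^2=e^{-8R}$. For large $R$ the term linear in $\|\hhat\|$ can thus be absorbed into the left side, and $R^{3/2}M^4\beta^2\le\sqrt R\,M$. We conclude that $\|\hhat\|\lesssim\sqrt R\,M$. Since $\|\xhat-x\|\le\|\hhat\|+1$, this proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}. \qed

\section{Packing Set Constructions}\label{sec:packing}

It remains to prove the three lemmas. We use the usual volume bounds. A maximal $t$-separated subset of the unit ball of $\R^p$ has at least $t^{-p}$ points, and no $t$-separated subset has more than $(1+2/t)^p$ points.

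In the forest, each leaf is given a point of a Cantor set on a sphere. A linear functional that peaks at one leaf then falls off by a fraction at least of order $64^{-l}$ at the leaves that branch off at depth $l$. We weight the nodes so that the fluctuations below depth $l$ are smaller than this gap. A single correction at one node then controls all the finer scales, and its cost does not depend on the depth of the forest.

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Label the children of each node by the $2^d$ points of a fixed $\frac12$-separated subset of the unit ball of $\R^d$. If the path from a root to the leaf $b$ has labels $\omega_1,\dots,\omega_J$, let
\[
c_b=\sum_{l=1}^J8^{-l}\omega_l,\qquad p_b=\Big(c_b,\sqrt{1-\|c_b\|^2}\Big)\in\R^{d+1},
\]
and note that $\|c_b\|\le1/7$. If two distinct leaves $b,b'$ have their deepest common ancestor at depth $l$, then $\|c_b-c_{b'}\|\ge8^{-l-1}(\frac12-\frac27)$. Therefore
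\begin{equation}\label{eq:gap}
0\le\ip{p_b}{p_{b'}}\le1-\tfrac12\|c_b-c_{b'}\|^2\le1-2^{-12}\,64^{-l}.
\end{equation}
The matrix $\Phi$ has a block of $d+1$ rows for each node $v$. Writing $|v|$ for the depth, we let block $v$ of the column $\phi_b$ be $128^{-|v|}p_b$ if $v$ is an ancestor of $b$, and zero otherwise. Clearly $\|\phi_b\|^2\le2$. The blocks that belong to the leaves give $\|\Phi a\|\ge128^{-J}\|a\|$, which proves (i).

Given $g=(g_v)$, let $\bar g_v$ be the projection of $g_v$ onto the ball of radius $2^{|v|+1}\sqrt{d+1}$, and put $Y(g)=\|g-\bar g\|$. By \eqref{eq:clip},
\[
\E Y(g)^2\le\sum_{l\ge0}2k\,2^{dl}\exp\Big(-\tfrac12(2^{l+1}-1)^2(d+1)\Big)\le2k\sum_{l\ge0}e^{-l}\le4k .
\]
Let $W_b=\sum_v128^{-|v|}\bar g_v$, the sum being over the ancestors of $b$, so that $\ip{\bar g}{\phi_b}=\ip{W_b}{p_b}$. The term of depth $j$ has norm at most $2\sqrt{d+1}\,64^{-j}$. Hence $\|W_b\|\le3\sqrt{d+1}\le\tau/2$, and for $b,b'$ as in \eqref{eq:gap},
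\begin{equation}\label{eq:osc}
\|W_b-W_{b'}\|\le\tfrac4{63}\sqrt{d+1}\;64^{-l}\le2^{-13}\,64^{-l}\,\tau .
\end{equation}

For $b\in T$, choose $s_b\in\{\pm1\}$ with $s_ba_b=-|a_b|$, and let $v_b$ be the ancestor of $b$ at depth $\ell(b)$. The subtrees rooted at the nodes $v_b$ are disjoint. Form $\tilde g$ from $\bar g$ by adding $128^{\ell(b)}(\tau s_bp_b-W_b)$ to block $v_b$ for each $b\in T$. Then
\[
\|g-\tilde g\|\le Y(g)+2\tau\sqrt{Z(T)},\qquad\ip{\tilde g}{\phi_b}=\tau s_b\quad(b\in T).
\]
If a leaf $b'\ne b$ lies below $v_b$, then \eqref{eq:gap} and \eqref{eq:osc} give
\[
|\ip{\tilde g}{\phi_{b'}}|=|\ip{\tau s_bp_b+W_{b'}-W_b}{p_{b'}}|\le\tau(1-2^{-13}64^{-J})\le\tau(1-\gamma).
\]
If $b'$ lies below none of the nodes $v_b$, then $|\ip{\tilde g}{\phi_{b'}}|\le\|W_{b'}\|\le\tau(1-\gamma)$ as well. Part (ii) follows from $\ip g{\Phi a}\le\|g-\tilde g\|\,\|\Phi a\|+\sum_ba_b\ip{\tilde g}{\phi_b}$.
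\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
Let $\Unet$ be a maximal set of unit vectors with $\|u\pm u'\|\ge\kappa$ for distinct $u,u'$. Maximality and the volume bound give (ii). Next take a maximal $2\theta$-separated subset of the ball of radius $\eta/2$ in $\R^D$, and lift each of its points $t$ to $(\sqrt{1-\|t\|^2},t)$. This yields at least $(\eta/(4\theta))^D$ unit vectors, any two of which satisfy $\|u-u'\|\ge2\theta$ and $\|u+u'\|\ge1$. Each point of $\pm\Unet$ is at distance less than $\theta$ from at most one of them. Deleting those vectors leaves a set $\Ucap$ that satisfies (i) and (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $c=s\mu$ with $s\in\{\pm1\}$ and $\mu\ge0$. Put $v=ce_i+h$, $\Delta=Uh$, $u=su_i$ and $W=(s-\xi_i)u_i$. For $j\ne i$,
\[
|\ip W{u_j}|\le(1+\theta^2/8)(1-\theta^2/2)\le1-3\theta^2/8 .
\]
Hence every vector $v'$ satisfies
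\begin{equation}\label{eq:slack}
P(v')-\ip W{Uv'}\ge\frac{\theta^2}4\sum_{j\ne i}|v'_j|,
\end{equation}
and the left side vanishes at the nonnegative multiples of $se_i$. It follows that $P(v)-P(ce_i)\ge\ip W\Delta$, which gives (i).

For (ii), let $\Gamma(X)=\min\{P(v'):Uv'=X\}$. The convex hull of the vectors $\pm u_j$ contains the ball of radius $1-\kappa^2/2$, so
\begin{equation}\label{eq:gauge}
\Gamma(X)\le\frac{1+\kappa^2/8}{1-\kappa^2/2}\,\|X\|\le(1+\kappa^2)\|X\| .
\end{equation}
The function $Q(X)=\Gamma(X)-\ip WX$ is subadditive and positively homogeneous, and $Q(u)=0$ by \eqref{eq:slack}. If $\|X-u\|=\kappa$, then $\|X\|\le\frac12(1+\|X\|^2)=\ip uX+\kappa^2/2$, and therefore
\[
Q(X)\le\|X\|-\ip uX+\tfrac98\kappa^2\|X\|\le3\kappa^2 .
\]

Suppose first that $\|\Delta\|\le\kappa\mu$. Then $Uv=(\mu-\|\Delta\|/\kappa)\,u+(\|\Delta\|/\kappa)X$ for some $X$ with $\|X-u\|=\kappa$, so $Q(Uv)\le3\kappa\|\Delta\|$. At $v'=v$ the left side of \eqref{eq:slack} equals $Q(Uv)+\exc(v)$. Thus
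\[
\sum_{j\ne i}|h_j|\le4\theta^{-2}\big(3\kappa\|\Delta\|+\exc(v)\big).
\]
Since $|h_i|\le\|\Delta\|+\sum_{j\ne i}|h_j|$ and $\kappa\theta^{-2}\ge1$, this gives (ii).

If instead $\|\Delta\|>\kappa\mu$, then \eqref{eq:gauge} gives $\frac{31}{32}\|v\|_1\le P(v)\le\frac54(\mu+\|\Delta\|)+\exc(v)$. Hence $\|h\|_1\le\mu+\|v\|_1\le4\|\Delta\|/\kappa+2\exc(v)$. This also gives (ii), because $1/\kappa\le\kappa\theta^{-2}$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=\lfloor n/k\rfloor$ and $Q=e^{2R}/(512e^3)$, so that $Q\ge2$, and set $\mu^2=N\sigma^2(Q-1)$. Take $k$ disjoint blocks of $N$ coordinates. Independently of $A$, draw $x$ uniformly from the $(2N)^k$ vectors that have one entry $\pm\mu$ in each block and are zero elsewhere. Then $\E\|y\|^2\le m(\sigma^2+\mu^2/N)=m\sigma^2Q$. With probability at least $7/8$, therefore, $y$ lies in the ball of radius $(8m\sigma^2Q)^{1/2}$, whose volume is at most $(16\pi e\sigma^2Q)^{m/2}$.

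Round $\xhat$ in each block to the nearest of the $2N$ possible patterns. Every block in which the result differs from $x$ contributes at least $\mu^2/2$ to $\|\xhat-x\|^2$. For a given $\xhat$, then, at most $2^k(2N)^{k/R}$ signals satisfy $\|\xhat-x\|^2<k\mu^2/(2R)$.

The density of $y$ given $A$ and $x$ is at most $(2\pi\sigma^2)^{-m/2}$. Integrating over the ball, and using $k\le m$ and $2N\ge n/k$, we get
\[
\Prob\Big(\|\xhat-x\|^2<\frac{k\mu^2}{2R}\Big)\le\frac18+(8eQ)^{m/2}\,2^k(2N)^{-k(1-1/R)}\le\frac18+\big(32e^3Qe^{-2R}\big)^{m/2}\le\frac38 .
\]
The same bound holds for at least one fixed $x$. Finally, $kN\ge n/2$ gives $k\mu^2/(2R)\ge n\sigma^2Q/(8R)\ge10^{-5}n\sigma^2e^{2R}/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For a sign pattern $s$, let $f_s(h)=\sum_{s_i\ne0}s_ih_i+\sum_{s_i=0}|h_i|$. Recovery of $x$ succeeds if $Ah\ne0$ for all $h\ne0$ with $f_{\sign(x)}(h)\le0$. Let $\Sigma$ be the $2\times2$ matrix with diagonal entries $1$ and off-diagonal entries $r$. Define
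\[
V(r,\tau)=\E\max_{h\in\R^2}\big\{2\ip\xi h-h^*\Sigma h-2\tau f_s(h)\big\},
\]
where $\xi\sim\cN(0,\Sigma)$ and, independently, $s_1,s_2$ are i.i.d.\ with $\Prob(s_i=1)=\Prob(s_i=-1)=\rho/2$ and $\Prob(s_i=0)=1-\rho$.

Absorb the random pairing and signs into $x$. We may then take $A=G\Sigma_n^{1/2}$, where $G$ is standard Gaussian and $\Sigma_n$ consists of $n/2$ blocks $\Sigma$. Let $\cE$ be the set of unit vectors $\Sigma_n^{1/2}h$ with $f_{\sign(x)}(h)\le0$. For $\tau\ge0$,
\[
w(\cE)^2\le\E\max_{h\in\R^n}\big\{2\ip{\Sigma_n^{1/2}g}h-h^*\Sigma_nh-2\tau f_{\sign(x)}(h)\big\}.
\]
The maximum splits over the pairs, and the empirical distribution of their sign patterns converges in probability to the law of $s$. So the right side is $(n/2)(V(r,\tau)+o(1))$ in probability. By Theorem~\ref{thm:gordon}, it suffices to find $r$ and $\tau$ with $V(r,\tau)<2\delta$, where $\delta=\delta_{\mathrm{DT}}(\rho)$.

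Let $\varphi$ be the standard normal density, and put
\[
\pi(dt)=\big(\rho+2(1-\rho)\mathbf 1_{t>0}\big)\varphi(t+\tau)\,dt,\qquad M_j(\tau)=\int t^j\,\pi(dt).
\]
Integration by parts gives $M_j'=-jM_{j-1}$ and $M_{j+1}=jM_{j-1}-\tau M_j$ for $j\ge1$. The function minimized in \eqref{eq:DT} is $M_2$, and $V(0,\tau)=2M_2(\tau)$. At the minimizer $\tau_*$ we therefore have
\begin{equation}\label{eq:moments}
M_1=0,\qquad M_0=M_2=\delta,\qquad M_3=-\tau_*\delta,\qquad M_4=(3+\tau_*^2)\delta .
\end{equation}

Let $h$ now denote the maximizer in the definition of $V$, and let $\bar r=r/(1-r^2)$. As a function of $\xi$, the maximum has the Lipschitz gradient $2h$. Almost everywhere, $\partial h_1/\partial\xi_2$ equals $-\bar r$ if $h_1h_2\ne0$ and vanishes otherwise. Differentiating both the objective and the Gaussian density with respect to $r$ gives
\[
\partial_rV=-2\,\E\big[(h_1h_2+\bar r)\mathbf 1_{h_1h_2\ne0}\big].
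\]
When $h_1h_2\ne0$, optimality means $\xi=\Sigma h+\tau v$, where $v_i=s_i$ if $s_i\ne0$ and $v_i=\sign(h_i)$ otherwise. Change variables from $\xi$ to $t_i=v_ih_i$, and sum over $s$ and $v$. With $p=t_1t_2$, the result is
\[
\partial_rV=-2\sqrt{1-r^2}\;e^{-r\bar r\tau^2}\iint\big[p\sinh(\bar r\tau^2-rp)+\bar r\cosh(\bar r\tau^2-rp)\big]\,\pi(dt_1)\,\pi(dt_2).
\]
This expression is smooth and odd in $r$. In the expansion of the double integral, the coefficient of $r$ is $\tau^2M_1^2-M_2^2+M_0^2=2\tau M_0M_1$. By \eqref{eq:moments}, the coefficient of $r^3$ at $\tau=\tau_*$ is
\[
\iint\Big[\tau_*^2p+\tfrac16p(\tau_*^2-p)^3+1+\tfrac12(\tau_*^2-p)^2\Big]\pi(dt_1)\,\pi(dt_2)=\delta^2\big(\tau_*^4/3-\tau_*^2\big).
\]
For $t=O(r^2)$ it follows that
\[
V(r,\tau_*+t)=2\delta+2\delta t^2+2\tau_*\delta^2tr^2+\tfrac12\delta^2\tau_*^2\big(1-\tau_*^2/3\big)r^4+O(r^6).
\]
The choice $t=-\tau_*\delta r^2/2$ gives
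\[
V=2\delta+\tfrac12\delta^2\tau_*^2\big(1-\delta-\tau_*^2/3\big)r^4+O(r^6).
\]

It remains to check that $\delta+\tau_*^2/3>1$. The decreasing function $M_1(\tau)=2(1-\rho)\E(g-\tau)_+-\rho\tau$ is positive at $\tau=1.7$, because $\E(g-1.7)_+>0.018$ and $\rho\le1/50$. Thus $\tau_*>1.7$. If $\tau_*\ge\sqrt3$, the inequality is clear. Otherwise $\tau_*^2/3>0.96$ and $\delta=M_0(\tau_*)\ge\Prob(|g|>\sqrt3)>0.08$.
\end{proof}

\end{document}
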